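# On the integral Coxeter transformation of the Tamari lattices

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the Coxeter transformation of a Tamari lattice, and each of its powers, is conjugate over $\mathbb Z$ to its rational canonical form. The Grothendieck group is identified with the cohomology of a complex of polygon dissections, whose fixed sets under rotation have the homology of bouquets of spheres. For cyclic actions of this kind, we determine the homology as an integral representation, under a condition on the eigenvalues of the fixed sets. An example shows that this condition cannot be omitted.

**Keywords:** Tamari lattice; Coxeter transformation; ternary operad; polygon dissection; integral representation; Smith theory

**MSC2020:** 16G20; 20C10; 05E45; 57S17

## 1. Introduction

The Tamari lattice $\mathsf Y_n$ is a partial order on the planar binary trees with $n$ inner vertices. Its Coxeter transformation $\theta$ acts on $K_0(\operatorname{mod}\mathsf Y_n)$ and sends the class of each indecomposable projective to minus the class of the corresponding injective. Chapoton proved that $\theta^{2n+2}=1$ [C1]. In [C2] he recovered $\theta$ from an anticyclic ternary operad and computed its characteristic polynomial. Periodicity has since been lifted to the derived category by Rognerud [Ro], and by Kleinau for all Cambrian lattices [Kl].

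These results do not identify $\theta$ as an integer matrix, although its integral conjugacy class is a derived invariant. A periodic integer matrix is far from being determined by its characteristic polynomial. There are congruences between eigenspaces, which already distinguish a transposition matrix from $\operatorname{diag}(1,-1)$, and there are ideal classes of cyclotomic orders. The formula of [C2] is an identity of virtual rational representations and sees neither.

The main result of this article, Theorem 5.1, determines the integral class. Every power of $\theta$ is conjugate over $\mathbb Z$ to the direct sum of the companion matrices of its invariant factors. We call such an automorphism *standard*.

The proof first identifies $\theta$, up to sign, with the rotation of a $(2n+2)$-gon acting on the cohomology of a simplicial complex. Every fixed set of this rotation has its homology in a single degree. The rest follows from a general statement about such actions, Theorem 4.7: their homology is standard as soon as the proper fixed sets miss no eigenvalue of order at least $3$.

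The comparison of consecutive fixed sets through projective resolutions comes from Smith theory, in the form given by Swan [S1]. The use of cyclotomic units is also Swan's [S2], and projective obstructions of the kind met in §5.3 go back to Oliver [Ol].

The question has a counterpart in singularity theory. Orlik conjectured in 1972 that the monodromy of every weighted homogeneous isolated singularity is standard [Or]. Hertling and Mase proved this for sums of chain and cycle type singularities [HM], and Chapoton has proposed that Tamari lattices model certain singularities [C3]. Our theorem gives further cases of Orlik's conjecture, in any number of variables. It falls short of the full conjecture, which is not proved here. Indeed, §5.3 shows that the bouquet structure of the fixed sets alone cannot imply it.

## 2. Construction and properties of $\Delta$

### 2.1 Generalities and notation

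Homology is reduced and has integer coefficients. The empty complex has homology $\mathbb Z$ in degree $-1$. We use the following consequence of the Mayer–Vietoris spectral sequence for augmented chain complexes.

**Lemma 2.1.** *Let a simplicial complex $K$ be the union of a nonempty finite family of subcomplexes $A_v$. Suppose that for each nonempty set $S$ of indices, $A_S=\bigcap_{v\in S}A_v$ has no homology in degrees less than $c-|S|+1$. Then $K$ has no homology in degrees less than $c$.*

### 2.2 Complexes of arcs

An **arc** is an interval $[a,b]$ with integer endpoints and odd length $b-a\ge3$. Two arcs are **compatible** if they are nested or have disjoint interiors.

For $\ell\ge2$, let $\Gamma_\ell$ be the complex of compatible families of arcs strictly contained in $[0,\ell]$. For $d\ge1$, let $\Gamma^\circ_d$ be the complex whose vertices are the arcs of length at most $d$, modulo translation by $d$. A set of such classes is a simplex when all their members are compatible.

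**Proposition 2.2.** *The homology of $\Gamma_\ell$ is free and concentrated in degree $\lfloor\ell/2\rfloor-2$.*

**Proof.** Contracting a minimal arc to a unit interval lowers the total length by at least $2$. Hence $\dim\Gamma_\ell\le\lfloor\ell/2\rfloor-2$, and it suffices to prove vanishing below that degree. We use induction on $\ell$.

For odd $v$ with $0<v<\ell$, let $A_v$ consist of the families in which no arc has $v$ in its interior. These subcomplexes cover $\Gamma_\ell$: take for $v$ the end of the longest arc starting at $0$, or $v=1$ if there is none.

A set $S$ cuts $[0,\ell]$ into $|S|+1$ gaps, and $A_S$ is a join with one factor for each gap. For a gap of length $g$, this factor is empty if $g=1$, a cone if $g\ge3$ is odd, and $\Gamma_g$ if $g$ is even. So $A_S$ is acyclic unless all odd gaps have length $1$. If there are $u$ such gaps, its homology lies in degree
$$\sum_{g\text{ even}}(g/2-1)-1=\frac{\ell+u}2-|S|-2 .$$
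Here $u=1$ for odd $\ell$ and $u=2$ for even $\ell$. Lemma 2.1 applies with $c=\lfloor \ell/2\rfloor-2$. ∎

**Proposition 2.3.** *The homology of $\Gamma_d^\circ$ is free and concentrated in degree $\lfloor(d-1)/2\rfloor-1$.*

**Proof.** The same contraction bounds the dimension by this number. Define $A_v$ as before, now for all $v\in\mathbb Z/d$. These subcomplexes cover, since an endpoint of a maximal arc is interior to no arc. A set $S$ now defines $|S|$ gaps. If $A_S$ is not acyclic, its homology lies in degree $(d+u)/2-|S|-1$, where $u\equiv d \pmod 2$. Lemma 2.1 applies with $c=\lceil d/2\rceil-2$. ∎

### 2.3 Fixed points of the rotation

Let $n\ge3$ and $N=2n+2$. Label the vertices of an $N$-gon by $0,\dots,N-1$. Let $\Delta=\Gamma_{N-1}$ be the complex of its dissections into polygons with an even number of sides. This is a generalized cluster complex of Fomin and Reading [FR], for which Proposition 2.2 is known [Tz]. Its homology lies in degree $n-2$.

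Let $t$ be the rotation by one step. Write $\Delta^d$ for the fixed set of $t^d$.

**Proposition 2.4.** *For every proper divisor $d$ of $N$, the space $\Delta^d$ is equivariantly homeomorphic to $\Gamma^\circ_d$.*

**Proof.** The fixed set is triangulated by the barycenters of those $t^d$-orbits of diagonals which are noncrossing. Represent a diagonal by its shorter side, an arc of length $\ell\le N/2$. If $\ell>d$, the diagonal crosses its image under $t^d$. If $\ell\le d$, its orbit is noncrossing. Two such orbits are noncrossing together exactly when their arcs are compatible. ∎

## 3. Isomorphism

Let $\mathbf V$ be the nonsymmetric operad generated by an odd ternary element $\square$, with the relation
$$\square\circ_1\square-\square\circ_2\square+\square\circ_3\square=0. \tag{1}$$
It has an anticyclic structure which sends $\square$ to $-\square$ and preserves the left side of (1). We use two results of Chapoton.

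* There is an isomorphism of abelian groups $\mathbf V(2n+1)\simeq K_0(\operatorname{mod}\mathsf Y_n)$ which carries the anticyclic map to $\theta$ [C2, Th. 4.3].
* Let $c_n$ be the Catalan number, and define integers $b_d$ by
$$\sum_{d\mid e}d\,b_d=(-1)^{\binom e2}\rho_e,\qquad \rho_e=\binom{e-1}{\lfloor (e-1)/2\rfloor}.$$
By [C2, Prop. 5.8], the rational representation defined by $(-1)^{n+1}\theta$ is
$$c_n\,\mathbb Q[x]/(x^N-1)+(-1)^n\sum_{d\mid N}b_d\,\mathbb Q[x]/(x^d-1). \tag{2}$$

**Theorem 3.1.** *There is an isomorphism $K_0(\operatorname{mod}\mathsf Y_n)\simeq H^{n-2}(\Delta)$ which carries $\theta$ to $\pm t^{\pm1}$.*

**Proof.** Root the polygon at the side $[0,N-1]$. In arity $2n+1$, the free operad on $\square$ is spanned by quadrangulations with an ordering of their cells, subject to the sign rule. Each cell other than the root cell corresponds to the diagonal separating it from the root. An ordering which starts with the root cell therefore orients the corresponding facet $T$ of $\Delta$.

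Send this element to the cochain dual to the oriented facet, multiplied by $\prod_{[a,b]\in T}(-1)^a$. This is an isomorphism onto the group of top cochains.

A face of codimension one has a single hexagonal cell, with vertices $a_0<\dots<a_5$ of alternating parities. It lies in three facets, obtained by adding $[a_0,a_3]$, $[a_1,a_4]$ or $[a_2,a_5]$. They correspond to the three terms of (1), and their signs alternate. So the relation attached to this hexagon is sent, up to sign, to the coboundary of the face. It follows that $\mathbf V(2n+1)\simeq H^{n-2}(\Delta)$.

The anticyclic map lifts to the free operad. Up to signs, it rotates each quadrangulation by one step, and it sends the relation of a hexagon to the relation of the rotated hexagon. The rotation of cochains has the same two properties. The two maps therefore differ by one sign on each facet, and facets sharing a face of codimension one have the same sign.

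Finally, the facets are connected through such faces. Indeed, unless all diagonals end at $0$, a flip increases the number of those that do. The sign is thus constant. ∎

**Proposition 3.2.** *Let $d$ be a proper divisor of $N$ and let $m\ge3$ divide $d$. Then $t$ has an eigenvalue of order $m$ on the homology of $\Delta^d$.*

**Proof.** By (2) and Theorem 3.1, the trace of $t^e$ on the homology of $\Delta$ is $\pm\rho_e$ for every proper divisor $e$ of $N$. By the Lefschetz formula, the homology of $\Delta^e$ has rank $\rho_e$. By the same formula, the trace of $t^j$ on the homology of $\Delta^d$ is $\pm\rho_{\gcd(j,d)}$. Each $d$-th root of unity therefore has multiplicity at least
$$\frac1d\Big(\rho_d-\sum_{e\mid d,\ e<d}\varphi(d/e)\,\rho_e\Big).$$

This is positive for $d=5$ and $d=6$. For $d\ge7$ it suffices that $\rho_d>(d-1)\rho_{\lfloor d/2\rfloor}$. This inequality holds for $d=7$ and $d=8$. It passes from $d$ to $d+2$, because $\rho_{d+2}\ge3\rho_d$ and $\rho_{j+1}\le2\rho_j$.

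For $d=3$ and $d=4$, the complex $\Gamma_d^\circ$ consists of $d$ points permuted cyclically, and the claim is clear. ∎

## 4. Spherical actions of cyclic groups

### 4.1 Definitions

Let $G$ be a cyclic group of order $D$ with generator $t$. A **lattice** is a finitely generated $\mathbb ZG$-module which is free over $\mathbb Z$. For a lattice $M$, let $\nu(m)$ be the multiplicity of the cyclotomic polynomial $\Phi_m$ in the characteristic polynomial of $t$. For a set $L$ of divisors of $D$, put
$$\Phi_L=\prod_{m\in L}\Phi_m,\qquad R_L=\mathbb Z[t]/(\Phi_L),\qquad M_L=(M/\Phi_LM)/\text{torsion}.$$

The lattice $M$ is **standard** if
$$M\simeq\bigoplus_{j\ge1}R_{\{m\,:\,\nu(m)\ge j\}} .$$
It is **locally standard** if this holds after tensoring with $\mathbb Z_p$, for every prime $p$. Standard lattices remain standard under duality and under the substitutions $t\mapsto\pm t^{\pm1}$.

Let $X$ be a finite $G$-CW complex and let $X^d$ be the fixed set of $t^d$, for $d\mid D$. It is the union of the orbits of cells whose size divides $d$. We count the augmentation as an orbit of size $1$ in dimension $-1$.

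**Definition.** The complex $X$ is **spherical** if there are integers $h_d$ such that:

1. the homology $M^d$ of $X^d$ is free and concentrated in degree $h_d$;
2. for $d\mid d'$, one has $h_d=h_{d'}$ if $X^d=X^{d'}$, and $h_d<h_{d'}$ otherwise;
3. the set of orbit sizes is closed under least common multiples.

It is **full** if, in addition, $\Phi_m$ occurs in $M^d$ whenever $d<D$ and $m\ge3$ divides the size of an orbit of $X^d$.

We write $M=M^D$ and $h=h_D$, and we write $\nu^d$ for the multiplicities of $M^d$. Let $a(s)$ be the number of orbits of size $s$, each counted with the sign $(-1)^{\dim}$. Taking Euler characteristics gives
$$(-1)^{h_d}\nu^d(m)=\sum_{s\,:\ m\mid s\mid d}a(s). \tag{3}$$

**Lemma 4.1.** *A full spherical complex remains so for every subgroup of $G$.*

**Proof.** Conditions 1 and 2 are clear. Under $t^k$, an orbit of size $s$ breaks into orbits of size $s/\gcd(s,k)$, and this map preserves least common multiples. Finally, take a character of the subgroup, of order at least $3$, which is trivial on the stabilizer of a cell in the subgroup. It extends to a character of $G$, of order at least $3$, which is trivial on the stabilizer of that cell in $G$. Fullness follows. ∎

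### 4.2 Local structure

Let $X$ be spherical. Fix a prime $p$ and write $D=D'p^a$ with $p\nmid D'$. Let $G'$ be the subgroup of order $D'$, and let $\varepsilon$ be a primitive idempotent of $\mathbb Z_pG'$. It corresponds to characters of some order $m_0$. Put
$$\Lambda_i=\{m_0,m_0p,\dots,m_0p^i\},\qquad A_i=\varepsilon\,\mathbb Z_p[t]/(t^{D'p^i}-1).$$
We call $\Lambda=\Lambda_a$ the **line** of $(p,\varepsilon)$.

The ring $A_i$ is the group algebra of a cyclic $p$-group over a discrete valuation ring, so it is local. If $k\mid D$ and $k\notin\Lambda$, then $\Phi_k$ is a unit in $A_a$.

Let $C_i$ be the augmented cellular complex of $X^{D'p^i}$, tensored with $\mathbb Z_p$ and multiplied by $\varepsilon$. Let $M_i$ be its homology, which lies in degree $h(i)=h_{D'p^i}$. Put $C_{-1}=0$, $M_{-1}=0$ and $h(-1)=h(0)-1$. The quotient $B_i=C_i/C_{i-1}$ is a complex of free $A_i$-modules. It is zero if $h(i)=h(i-1)$.

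**Lemma 4.2.** *If $h(i)>h(i-1)$, then $B_i$ is homotopy equivalent to a complex of free $A_i$-modules $F_j$ which fits in an exact sequence*
$$0\to M_i\to F_{h(i)}\to\dots\to F_{h(i-1)+1}\to M_{i-1}\to0 .$$

**Proof.** The homology of $B_i$ is $M_i$ in degree $h(i)$ and $M_{i-1}$ in degree $h(i-1)+1$. When these degrees coincide, it is an extension of $M_{i-1}$ by $M_i$. In all cases it is torsion free.

The exact part at the bottom of $B_i$ splits off. So does the exact part at the top, since an injection of a free $A_i$-module with torsion-free cokernel splits, by duality. What remains is the required complex. ∎

Breaking up these sequences gives modules $Z_j$ with $Z_{h(i)}=M_i$, and exact sequences
$$0\to Z_j\to F_j\to Z_{j-1}\to0\qquad(h(-1)<j\le h). \tag{4}$$
Here $F_j$ is free over $A_i$ when $h(i-1)<j\le h(i)$.

Call an $A_i$-module **nested** if it is a direct sum of modules $A_i/\Phi_S$, where the sets $S\subset\Lambda_i$ are totally ordered by inclusion.

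**Lemma 4.3.** *Every $Z_j$ is nested. Each sequence (4) is a direct sum of sequences*
$$0\to\Phi_SA_i\to A_i\to A_i/\Phi_S\to0, \tag{5}$$
*for sets $S$ which are totally ordered by inclusion and may be empty.*

**Proof.** The first module $Z_{h(-1)}$ is zero. Suppose that $Z_{j-1}$ is nested. As $A_i$ is local, a surjection from a free module onto $Z_{j-1}$ is the sum of its projective cover and of a free module mapped to zero. This gives the decomposition. Moreover $\Phi_SA_i\simeq A_i/\Phi_{\Lambda_i\setminus S}$, and complements of nested sets are nested. ∎

A nested module is determined by its multiplicities. Applying this to $Z_h=M_a$, for all $p$ and $\varepsilon$, gives the following.

**Proposition 4.4.** *The homology of a spherical complex is locally standard.*

### 4.3 Passage to the integers

Let $M$ be locally standard and put $L(j)=\{m:\nu(m)=j\}$. For $L\subset L(j)$, the module $M_L$ is projective of rank $j$ over $R_L$. It is free if $M$ is standard.

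**Proposition 4.5.** *If $\det M_{L(j)}$ is trivial in $\operatorname{Pic}R_{L(j)}$ for all $j\ge1$, then $M$ is standard.*

**Proof.** Let $M'$ be the standard lattice with the same multiplicities. By hypothesis there is an isomorphism $\alpha:M\otimes\mathbb Q\to M'\otimes\mathbb Q$ which maps $\det M_{L(j)}$ onto $\det M'_{L(j)}$ for all $j$. Choose isomorphisms $\phi_p:M\otimes\mathbb Z_p\to M'\otimes\mathbb Z_p$, equal to $\alpha$ for almost all $p$.

On $L(j)$, the determinant of $\alpha\phi_p^{-1}$ is a unit of $R_{L(j)}\otimes\mathbb Z_p$. Lift it to a unit $v_j$ of the semilocal ring $\mathbb Z_pG$, and put $v_0=1$. Multiplying the $j$-th summand of $M'$ by $v_j/v_{j-1}$ gives an automorphism with the same determinants. After changing $\phi_p$, we may therefore assume that $\alpha\phi_p^{-1}$ has determinant $1$.

The group $\prod_m SL_{\nu(m)}(\mathbb Q(\zeta_m))$ satisfies strong approximation [PR, Th. 7.12]. It thus contains an element $\gamma$ such that $\gamma\alpha\phi_p^{-1}$ preserves $M'\otimes\mathbb Z_p$ for every $p$. Then $\gamma\alpha(M)=M'$. ∎

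**Lemma 4.6.** *The map $\operatorname{Pic}R_L\to\operatorname{Pic}R_{L\setminus\{1,2\}}$ is injective.*

**Proof.** Suppose that $1\in L$ and put $L'=L\setminus\{1\}$. The ring $R_L$ is the fibre product of $R_{L'}$ and $\mathbb Z$ over $\mathbb Z/\Phi_{L'}(1)$, and $\Phi_{L'}(1)$ divides $D$. By the Mayer–Vietoris sequence [M2, §3], it suffices that $R_{L'}^\times$ map onto the units of this finite ring.

For $r>0$ prime to $D$, the element $1+t+\dots+t^{r-1}$ is a unit of $R_{L'}$ with image $r$. So $1$ can be removed from $L$. The substitution $t\mapsto-t$ shows that $2$ can be removed as well. ∎

**Theorem 4.7.** *The homology of a full spherical complex is a standard lattice.*

**Proof.** Join two elements of $L(j)\setminus\{1,2\}$ when their quotient is a power of a prime. Cyclotomic polynomials from different connected components are comaximal. By Propositions 4.4 and 4.5 and Lemma 4.6, it suffices to show that $\det M_L$ is trivial for each component $L$.

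Let $m$ and $m'=mp^k$ be joined, with $k\ge1$. Put $d=D'p^{v_p(m')-1}$. By (3),
$$(-1)^{h_d}\nu^d(m)=(-1)^h\big(\nu(m)-\nu(m')\big)=0 .$$
As $X$ is full and $m\ge3$, the integer $m$ divides no orbit size of $X^d$. Thus every orbit size divisible by $m$ is divisible by $m'$.

By connectedness, each orbit size is divisible by all the elements of $L$ or by none. Proposition 5.4 below then shows that $\det M_L$ is trivial. ∎

## 5. Application to normal forms

### 5.1 The Tamari lattices

**Theorem 5.1.** *For all $n\ge0$ and $k\in\mathbb Z$, the automorphism $\theta^k$ of $K_0(\operatorname{mod}\mathsf Y_n)$ is standard. In particular, for $n\ge 3$, let $x$ act by $(-1)^{n+1}\theta$. Then*
$$K_0(\operatorname{mod}\mathsf Y_n)\simeq\bigoplus_{j\ge1}\mathbb Z[x]\Big/\prod_{m\mid 2n+2,\ \nu(m)\ge j}\Phi_m(x),\qquad \nu(m)=c_n+(-1)^n\!\!\sum_{d\,:\ m\mid d\mid 2n+2}\!\! b_d .$$

**Proof.** For $n\le1$ one has $\theta=-1$. For $n=2$ the module is $\mathbb Z[\theta]/(\theta^2+\theta+1)$. These cases are clear.

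Let $n\ge3$ and take for $X$ the barycentric subdivision of $\Delta$. By Section 2, condition 1 holds with $h_N=n-2$ and $h_d=\lfloor(d-1)/2\rfloor-1$ for $d<N$. These degrees increase strictly along divisibility, except that $h_1=h_2$, where both fixed sets are empty. This is condition 2.

For $d\ge3$ dividing $N$, the barycenter of the diagonals $[jd,jd+3]$ has an orbit of size $d$. The orbit sizes are therefore $1$ and all divisors $d\ge3$ of $N$, which gives condition 3. The complex is full by Proposition 3.2.

By Lemma 4.1 and Theorem 4.7, every power of $t$ is standard on the homology of $\Delta$, hence also on its cohomology. Theorem 3.1 transfers this to the powers of $\theta$. The multiplicities are read from (2). ∎

For example, with $x$ acting by $\theta$,
$$K_0(\operatorname{mod}\mathsf Y_4)\simeq\mathbb Z[x]/(1+x+\dots+x^9)\ \oplus\ \mathbb Z[x]/(1+x^5).$$

Let $C$ be the Cartan matrix of $\mathsf Y_n$, so that $\theta=-C^{\mathsf T}C^{-1}$. Let $p_j$ be the invariant factors of $\theta$. Theorem 5.1 shows that the cokernel of $C\pm C^{\mathsf T}$ is $\bigoplus_j\mathbb Z/p_j(\pm1)$.

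The theorem also applies to all Cambrian lattices of type $A$, which are derived equivalent to Tamari lattices [La]. The case $k=2$ describes the anticyclic structure of the dendriform operad over $\mathbb Z$, since that structure is $\pm\theta^2$ [C1].

### 5.2 Milnor fibres

Let $f$ be a weighted homogeneous polynomial with an isolated singularity, with weights $d_i$ and degree $D$. Put $u_i=D/\gcd(D,d_i)$. For $d\mid D$, let $f_d$ be the restriction of $f$ to the span of the variables with $u_i\mid d$.

**Corollary 5.2.** *Suppose that, for each proper divisor $d$ of $D$, the monodromy of $f_d$ has an eigenvalue of every order $m\ge3$ dividing $\operatorname{lcm}\{u_i:u_i\mid d\}$. Then the monodromy of $f$ is standard.*

**Proof.** The compact Milnor fibre is a finite complex for the group of $D$-th roots of unity [Il], and the generator acts as the monodromy. The set $X^d$ is the Milnor fibre of $f_d$. This restriction has an isolated singularity, because the differential of $f$ at a fixed point is invariant. Conditions 1 and 2 therefore follow from Milnor's bouquet theorem [M1].

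The orbit sizes are $1$ and the numbers $\operatorname{lcm}\{u_i:i\in I\}$, for the sets $I$ of variables on whose span $f$ is nonzero. These sets are closed under union, which gives condition 3. Fullness is the hypothesis, and Theorem 4.7 applies. ∎

The hypothesis holds, for instance, if $\gcd(d_i,d_j,D)=1$ for all $i\ne j$. Each $f_d$ with $d<D$ then has at most one variable.

### 5.3 A spherical complex that is not standard

**Proposition 5.3.** *Let $p,q,r$ be distinct odd primes and $D=pqr$. There is a spherical complex whose homology is not standard.*

**Proof.** Start with the complete tripartite graph on three orbits of sizes $p$, $q$ and $r$. Its bipartite part on the first two orbits has homology $\mathbb Z[t]/(\Phi_{pq})$. Attach an orbit of $pq$ discs along a generator, and do the same for $qr$. Attach free orbits of $2$-cells and $3$-cells to make the result $2$-connected, and let $X$ be its suspension.

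This complex is spherical, with $h=4$, $h_{qr}=3$ and $M^{qr}\simeq\mathbb Z[t]/(\Phi_1\Phi_q\Phi_r)$. By (3), the multiplicity $\nu$ is constant on
$$L=\{p,\ pq,\ pqr,\ qr,\ r\}.$$

Put $A=\mathbb Z[t]/(t^{qr}-1)$. The element $1-t$ is a unit modulo $\Phi_{qr}$, and units lift along surjections of finite rings. So there is $\beta\in A$, invertible modulo $D$, with $\beta\equiv1-t\pmod{\Phi_{qr}}$. Then $T=A/\beta A$ is finite of order prime to $D$.

Let $z$ generate $M^{qr}$. Attach trivially to $X^{qr}$ an orbit of $qr$ cells of dimension $3$, generated by a cell $e$. Then attach an orbit of $qr$ cells of dimension $4$ along $\beta e-z$, which is possible by the Hurewicz theorem. The new fixed set has homology
$$A/(\beta\Phi_1\Phi_q\Phi_r)=A/(\Phi_1\Phi_q\Phi_r)$$
in degree $3$, and no other homology. The whole complex has acquired the homology $T$ in degree $3$. Kill it with one free orbit of $4$-cells.

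The result is spherical. Its homology is $M\oplus P$, where $P$ is the projective ideal $\ker(\mathbb ZG\to T)$. Attaching trivially a free orbit of $4$-cells to $X$ gives another spherical complex, with homology $M\oplus\mathbb ZG$. If both were standard, taking determinants would show that $PR_L=gR_L$ for some $g$.

In that case $g$ is invertible at the primes dividing $D$, and $g(\zeta_m)$ is a unit for all $m\in L\setminus\{r\}$. Let $\bar g$ be the image of $g$ under $t\mapsto t^{-1}$. For these $m$, Kronecker's theorem shows that $(g/\bar g)(\zeta_m)$ is a sign $s_m$ times a root of unity of odd order.

Reduction modulo $1-\zeta_p$ gives $s_p=1$. Two consecutive elements of the list $L$ have a common residue field of odd characteristic, so $s_p=s_{pq}=s_{pqr}=s_{qr}$.

On the other hand, $g(\zeta_r)=\eta\,\beta(\zeta_r)$ for a unit $\eta$, and $\eta/\bar\eta$ has odd order by the argument used for $p$. In a residue field common to $r$ and $qr$, one has $\beta/\bar\beta=-t$. Hence $s_{qr}=-1$, a contradiction. ∎

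### 5.4 Computation of the determinants

It remains to prove the statement used in Theorem 4.7.

**Proposition 5.4.** *Let $X$ be spherical. Let $L$ be a nonempty set of divisors of $D$ such that each orbit size is divisible by all the elements of $L$ or by none. Then $\det M_L$ is trivial.*

**Proof.** By (3), $\nu$ takes a constant value $\nu_L$ on $L$. Apply the functor $(-)_L$ to the augmented cellular complex of $X$. By hypothesis, the result $E$ is a complex of free $R_L$-modules. Its rational homology is $M_L\otimes\mathbb Q$, in degree $h$. The determinant functor [KM] therefore gives
$$(\det M_L)^{(-1)^h}=\mathfrak a\cdot\det E$$
for an invertible fractional ideal $\mathfrak a$ of $R_L$. As $\det E$ is free, we must show that $\mathfrak a$ is principal.

*Local generators.* Take $(p,\varepsilon)$ as in §4.2, with $\Lambda\cap L\ne\emptyset$. Put $R=\varepsilon(R_L\otimes\mathbb Z_p)$, and let $m=m_0p^{i_0}$ be the largest element of $\Lambda\cap L$.

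For $i<i_0$, the orbits contributing to $B_i$ have sizes not divisible by $m$. Hence $(B_i)_L=0$ for these $i$, and $(M_{i_0-1})_L=0$. So $E\otimes R$ is filtered, with quotients $B_i\otimes_{A_i}R$ for $i\ge i_0$.

Let $\nu_j$ denote the multiplicities of $Z_j$. For $j\ge h(i_0-1)$, they are constant on $\Lambda\cap L$, by induction from (4). For $j>h(i_0-1)$, each set $S$ occurring in (5) therefore contains $\Lambda\cap L$ or is disjoint from it.

Apply $(-)_L$ to (5). In the first case one gets $0\to R\xrightarrow{\sim}R$. In the second case one gets $\Phi_SR\hookrightarrow R\to0$. Thus
$$\det(Z_j)_L\otimes\det(Z_{j-1})_L=\prod_{k\in\Lambda}\Phi_k^{(\nu_{j-1}(k)-\nu_{j-1}(m))_+}\cdot\det(F_j)_L ,$$
where $y_+=\max(y,0)$.

Multiply these identities with exponents $(-1)^j$, for $h(i_0-1)<j\le h$. The left side telescopes to $(\det M_L\otimes R)^{(-1)^h}$. The factors $\det(F_j)_L$ give $\det E\otimes R$, by multiplicativity of the determinant along the filtration. All ranks involved are constant on $\Lambda\cap L$, so the signs in the determinant formalism are global. Hence $\mathfrak aR$ is generated by a product $\prod_{k\in\Lambda}\Phi_k^{w(k)}$.

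*The exponents.* Put $\delta=\nu(k)-\nu_L$ and $i_k=\max(v_p(k),i_0)$. For $j\le h(i_k-1)$ in the range above, one has $\nu_{j-1}(k)=0$. For $j>h(i_k-1)$, the sum $\nu_j+\nu_{j-1}$ takes the same value at $k$ and at $m$, namely the rank of $F_j$. Therefore
$$w(k)=\sum_{j=h(i_k-1)+1}^{h}(-1)^j\big((-1)^{h-j+1}\delta\big)_+ . \tag{6}$$
This vanishes when $\delta=0$, in particular for $k\in L$.

*Independence of the line.* Suppose that $\delta\neq0$. Let $\mathcal S$ be the set of orbit sizes divisible by exactly one of $k$ and $m$. It is nonempty by (3). By the hypothesis on $L$, it does not depend on the choice of $m$ in $L$.

Put $d=D'p^{i_k-1}$. Then $\mathcal S$ consists of the orbit sizes that divide $d$ and are multiples of the smaller of $k$ and $m$. By condition 3, the least common multiple $d^*$ of all orbit sizes dividing $d$ is itself an orbit size. It is therefore the largest element of $\mathcal S$. Since $X^d=X^{d^*}$, we obtain
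$$h(i_k-1)=h_{\max\mathcal S}.$$

So (6) depends only on $k$ and $L$, and not on the pair $(p,\varepsilon)$. Form the product $\prod_k\Phi_k^{w(k)}$ over all $k\notin L$ which lie on a line meeting $L$. At each $(p,\varepsilon)$, the factors off the line are units. This product thus generates $\mathfrak a$ at every prime, and $\mathfrak a$ is principal. ∎
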